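\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\simp}{\triangle}
\DeclareMathOperator{\tp}{top}

\begin{document}
\title{An Algebraic Representation Theorem\\for Tropical Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tropical oriented matroids axiomatise arrangements of tropical hyperplanes. By work of Ardila, Develin and Horn they correspond to subdivisions of products of two simplices and to arrangements of tropical pseudohyperplanes.

We determine which of these arrangements are part of a geometry, in the sense that new pseudohyperplanes can be drawn through prescribed points again and again. In the plane all of them are. From dimension three on, they are exactly the arrangements with coordinates in a totally ordered group, which need not be commutative. It follows that the property is undecidable and that almost no arrangement has it. We also give a combinatorial characterisation of regularity: a tropical oriented matroid is realisable over the reals if and only if it is contained in a finite one in which every vertex is an apex.
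\end{abstract}

\section{Introduction}

By the theorem of Folkman and Lawrence \cite{FL}, an oriented matroid is an arrangement of pseudohyperplanes. How much of geometry survives in such an arrangement depends on the dimension. In the plane, Levi's enlargement lemma \cite{Levi} provides a new pseudoline through any two points. In space the corresponding statement is false \cite{GP}; see also \cite[Chapter 7]{BLSWZ}. A similar divide runs through the foundations of geometry. There are many non-Desarguesian planes, whereas every projective space of dimension at least three has coordinates in a division ring \cite{Hilbert,VY}.

This paper establishes the tropical form of this divide.

\medskip
Ardila and Develin \cite{AD} introduced tropical oriented matroids and associated with each of them a subdivision of $\simp^{n-1}\times\simp^{d-1}$. All triangulations arise in this way by Oh and Yoo \cite{OY}, and all subdivisions by Horn \cite{H2}, who also represented them by tropical pseudohyperplanes \cite{H1,H2}. Arrangements of real tropical hyperplanes give the regular subdivisions \cite{DS}.

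Among the aims stated in \cite{AD} were to move pseudohyperplanes around and to have tools for building new tropical oriented matroids. Horn \cite{H2} describes two such tools. \emph{Placing} adds a pseudohyperplane near infinity, and \emph{blowing up} adds one next to an existing one. The different problem of extending a triangulation from a skeleton of the product is studied in \cite{AC,CPS,S2}, and a passage from tropical to classical oriented matroids is constructed in \cite{CLY}.

We ask when a new pseudohyperplane can be put wherever one likes. A class of tropical oriented matroids of rank $d$ has the \emph{Levi property} if each member can be enlarged, within the class, by a pseudohyperplane through $d-1$ prescribed points. It has the \emph{apex property} if one can prescribe the apex of the new pseudohyperplane instead, either in a given cell or near infinity. The precise definitions are in Section \ref{sec:ext}.

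\begin{theorem}[Algebraic Representation Theorem]\label{thm:main}
For $d=3$ the class of all tropical oriented matroids of rank $d$ has the Levi property and the apex property. For $d\geq4$ the following are equivalent for a tropical oriented matroid $M$ of rank $d$.
\begin{enumerate}
\item $M$ is realisable over a totally ordered group.
\item $M$ belongs to a class with the apex property.
\item $M$ belongs to a class with the Levi property.
\end{enumerate}
\end{theorem}

Ordered groups thus take the place of division rings. Non-commutative groups cannot be avoided, and they produce non-regular subdivisions. The real numbers are singled out by asking that the enlargement come to an end.

\begin{theorem}\label{thm:real}
A tropical oriented matroid of any rank is realisable over $\R$ if and only if it arises by deleting elements from a (finite) tropical oriented matroid in which every vertex is an apex.
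\end{theorem}

For every fixed $d\geq 4$ we deduce that Levi's lemma fails, that the conditions of Theorem \ref{thm:main} hold for a vanishing fraction of the triangulations of $\simp^{n-1}\times\simp^{d-1}$, and that no algorithm decides them.

The main obstacle in the proof is that a tropical hyperplane consists of cones. Two walls in different directions need not meet, so the products from which one would like to build a group are mostly undefined. Lemma \ref{lem:move} overcomes this by moving a finite configuration to a place where the walls do meet. The final step, from an everywhere defined product to a group, is a version of a classical argument from web geometry; compare the theorem on generalised associativity of Acz\'el, Belousov and Hossz\'u \cite{ABH}.

Two limits should be noted. Our enlargements may leave general position, and the proof depends on this. Also, we do not characterise the tropical oriented matroids for which a single round of enlargements is possible.

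\medskip
Section \ref{sec:tom} contains the definitions. Section \ref{sec:groups} treats arrangements over ordered groups and Section \ref{sec:plane} the planar case. Theorem \ref{thm:main} is completed in Section \ref{sec:main} and Theorem \ref{thm:real} is proved in Section \ref{sec:real}. Section \ref{sec:cons} collects examples and consequences.

\section{Tropical Oriented Matroids}\label{sec:tom}

Let $E$ be a set of $n\geq1$ elements. A \emph{type} is a tuple $A=(A_p)_{p\in E}$ of non-empty subsets of $[d]$. Its \emph{graph} is the bipartite graph on $E\sqcup[d]$ with the edges $pj$ for $j\in A_p$, and $A$ is a \emph{vertex} if this graph is connected. To \emph{refine} $A$ by an ordered partition of $[d]$ is to intersect each $A_p$ with the first part that it meets. The \emph{comparability graph} of two types $A,B$ has an edge from $j$ to $k\neq j$ for every $p$ with $j\in A_p$ and $k\in B_p$. This edge is undirected if $j,k\in A_p\cap B_p$ and directed otherwise.

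\begin{definition}[{\cite[Definition 3.5]{AD}}]
A \emph{tropical oriented matroid} of rank $d$ on $E$ is a set $M$ of types with the following properties.
\begin{itemize}
\item \emph{Boundary:} $M$ contains the constant types $(j,\dots,j)$.
\item \emph{Surrounding:} $M$ is closed under refinement.
\item \emph{Comparability:} For $A,B\in M$, no closed walk in the comparability graph that respects the directions uses a directed edge.
\item \emph{Elimination:} For $A,B\in M$ and $p\in E$ there is $C\in M$ with $C_p=A_p\cup B_p$ and $C_q\in\{A_q,B_q,A_q\cup B_q\}$ for all $q$.
\end{itemize}
\end{definition}

We write $(p,j)$ for the vertices of $\simp^{n-1}\times\simp^{d-1}$.

\begin{theorem}[{\cite[Theorem 6.3]{AD}, \cite[Theorem 1.2]{H2}}]\label{thm:horn}
Tropical oriented matroids are in bijection with the subdivisions of $\simp^{n-1}\times\simp^{d-1}$. A type $A$ corresponds to the cell with the vertices $(p,j)$, $j\in A_p$. The cells obtained are those involving every $p\in E$, and the vertices of the tropical oriented matroid give the maximal cells.
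\end{theorem}

Equivalently, the Minkowski sums $\sum_p\simp_{A_p}$ form a mixed subdivision of $n\simp^{d-1}$, where $\simp_J=\operatorname{conv}\{e_j\mid j\in J\}$. Faces of the product correspond to \emph{deleting} elements of $E$ and to passing to a \emph{contraction} $M|_J$, the set of types of $M$ with all entries inside $J\subseteq[d]$. Since the maximal cells cover the product, we obtain the following.

\begin{lemma}\label{lem:vertices}
Let $M,M'$ be tropical oriented matroids of rank $d$ on $E$. If every vertex of $M$ is a type of $M'$, then $M=M'$.
\end{lemma}

\subsection{Positions}

A real tropical hyperplane with apex $p\in\R^d$ assigns to a point $x$ the set of all $j$ that maximise $x_j-p_j$. The wall between its sectors $j$ and $k$ is located at $x_j-x_k=p_j-p_k$. The order of these walls makes sense in any tropical oriented matroid.

\begin{definition}
A \emph{position system} of rank $d$ is a non-empty set $X$ with total preorders $\leq_{jk}$, for distinct $j,k\in[d]$, such that for distinct $j,k,l$
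\begin{itemize}
\item[(P1)] $x\leq_{jk}y$ if and only if $y\leq_{kj}x$;
\item[(P2)] $x\leq_{jk}y$ and $x\leq_{kl}y$ imply $x\leq_{jl}y$.
\end{itemize}
A \emph{morphism} is a map that preserves and reflects all $\leq_{jk}$.
\end{definition}

Without ties these are the acyclic systems of permutations of Ardila and Ceballos \cite{AC}. We write $\sim_{jk}$ for ties, $x_{jk}$ for the class of $x$, and $L_{jk}$ for the totally ordered set of classes. By the axioms, any two elements $x,y$ define a total preorder on $[d]$, in which $j\succeq k$ if $x\geq_{jk}y$. We call it $x-y$ and denote its set of maximal elements by $\tp(x-y)$.

Given a tropical oriented matroid $M$ on $E$, let $p\leq_{jk}q$ if some $A\in M$ has $j\in A_p$ and $k\in A_q$.

\begin{lemma}\label{lem:pos}
This makes $E$ a position system, compatibly with deletion and contraction. Moreover, for $A\in M$:
\begin{enumerate}
\item If $j\in A_p$ and $k\in A_q$, then $p\sim_{jk}q$ if and only if $j,k\in A_p\cap A_q$.
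\item If $A_z=[d]$, then $A_p=\tp(z-p)$ for all $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The relation $p\leq_{jk}q$ says that $(p,j)$ and $(q,k)$ lie in a common cell. This can be tested in any face of the product that contains both. Each claim involves only two indices in $[d]$ or only two elements of $E$, so it concerns a face that is a prism. Subdivisions of a prism are mixed subdivisions of a segment and hence regular. They therefore come from real apices \cite{DS}. There $p\leq_{jk}q$ means $p_j-p_k\leq q_j-q_k$, and the claims are immediate.
\end{proof}

For every $z\in E$ some type has $A_z=[d]$, because $\{z\}\times\simp^{d-1}$ is a cell. By the lemma this type is unique. It is a vertex, called the \emph{apex} of $z$.

\subsection{Extensions}\label{sec:ext}

An \emph{extension} of $M$ is a tropical oriented matroid $M'$ on $E\sqcup\{z\}$ from which $M$ arises by deleting $z$. It has its \emph{apex at} $A\in M$ if $(A,[d])\in M'$. It is \emph{at infinity in direction} $\sigma$, where $\sigma$ is an ordering of $[d]$, if $z<_{jk}p$ for all $p\in E$ whenever $j$ precedes $k$. Extensions of the second kind always exist: place the vertices $(z,j)$ in the order $\sigma$, as in \cite[Section 3.1]{H2}.

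A \emph{point} of $M$ is a pair $(J,A)$ with $|J|\geq2$ and $A\in M|_J$. For $J=[d]$ this is a cell of the pseudohyperplane arrangement, and otherwise it is a cell in the boundary of tropical projective space. An extension $M'$ \emph{passes through} $(J,A)$ if $(A,B)\in M'|_J$ for some $B$ with $|B|\geq2$. A list of $d-1$ points $(J_i,A^i)$ is \emph{admissible} if any $s\geq 1$ of the sets $J_i$ cover at least $s+1$ indices. This is automatic if all $J_i=[d]$. It excludes, for instance, two points on the same edge of the boundary.

\begin{definition}
Let $\mathcal C$ be a class of tropical oriented matroids of rank $d$.
\begin{itemize}
\item $\mathcal C$ has the \emph{apex property} if for every $M\in\mathcal C$ it contains an extension with apex at any given type of $M$, and an extension at infinity in any given direction.
\item $\mathcal C$ has the \emph{Levi property} if for every $M\in\mathcal C$ it contains an extension through any given admissible list of points.
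\end{itemize}
\end{definition}

\section{Arrangements over Ordered Groups}\label{sec:groups}

An \emph{ordered group} is a group $G$ with a total order that is invariant under multiplication from both sides. Direct products are ordered lexicographically. We put $\hat G=G\times\R$, which adjoins central infinitesimals to $G$.

Let $P$ be a finite family of apices $p\in G^d$. The type of a point $x\in\hat G^d$ is given by
\[A_p(x)=\{j\in[d]\mid p_j^{-1}x_j\text{ is maximal}\}.\]
Let $M(P)$ be the set of these types. We call it \emph{realisable over} $G$.

The set $G^d$ is a position system, with $x\leq_{jk}y$ if $x_jx_k^{-1}\leq y_jy_k^{-1}$. Since $p_j^{-1}x_j\geq p_k^{-1}x_k$ is equivalent to $x_jx_k^{-1}\geq p_jp_k^{-1}$, we have $A_p(x)=\tp(x-p)$, and the positions of $M(P)$ are those of the apices in $G^d$.

\begin{proposition}\label{prop:tom}
$M(P)$ is a tropical oriented matroid.
\end{proposition}
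\begin{proof}
Taking one coordinate of $x$ very large gives a constant type. To refine $A(x)$, multiply $x_j$ by $(1,-\varepsilon i)$ if $j$ lies in the $i$-th part, where $\varepsilon>0$ is small.

If $j\in A_p(x)$ and $k\in A_p(y)$, then
\[x_j^{-1}y_j=(p_j^{-1}x_j)^{-1}(p_j^{-1}y_j)\leq(p_k^{-1}x_k)^{-1}(p_k^{-1}y_k)=x_k^{-1}y_k,\]
with equality only if $j,k\in A_p(x)\cap A_p(y)$. This proves comparability.

For elimination put $\mu_q(x)=\max_jq_j^{-1}x_j$. Multiplying $y$ by a constant from the right does not change its type, so we may assume $\mu_p(x)=\mu_p(y)$. Let $z_j=\max(x_j,y_j)$. Then $A_q(z)$ equals $A_q(x)$, $A_q(y)$ or their union, according to whether $\mu_q(x)$ is greater than, less than or equal to $\mu_q(y)$.
\end{proof}

By Lemma \ref{lem:vertices}, $M(P)$ does not change when $G$ is enlarged. Every vertex of $M(P)$ is the type of a point $x\in G^d$ with $x_d=1$, because the equations $x_jx_k^{-1}=p_jp_k^{-1}$ for $j,k\in A_p$ link all coordinates. In particular, for $G=\R$ we recover realisability in the usual sense. The contraction $M(P)|_J$ is obtained by restricting apices and points to the coordinates in $J$, since the other coordinates of a point can be taken very small.

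\begin{proposition}\label{prop:closed}
The class of tropical oriented matroids of rank $d$ that are realisable over some ordered group has the apex property and the Levi property.
\end{proposition}
\begin{proof}
For an apex at $A(x)$, add $x$ to $P$ and work over $\hat G$. For an extension at infinity, choose $g\in\hat G$ greater than all $p_jp_k^{-1}$ and put $z_{\sigma_i}=g^i$.

Now let an admissible list be given, represented by points $x^i\in\hat G^{J_i}$ for $i\in[d-1]$. Let $H=\Z\times\hat G$ and complete $x^i$ to an element of $H^d$ by $x^i_j=(-1,1)$ for $j\notin J_i$. For a prospective apex $z$ let
\[B_i(z)=\{j\mid z_j^{-1}x^i_j\text{ is maximal}\}=\{j\mid (x^i_j)^{-1}z_j\text{ is minimal}\}.\]
Apply Proposition \ref{prop:tom} to the apices $x^i$ and the opposite order of $H$. It shows that the types $B(z)$, with $z$ ranging over an ordered group containing $H$, form a tropical oriented matroid. By Theorem \ref{thm:horn}, one of its cells contains the barycentre of $\simp^{d-2}\times\simp^{d-1}$. Thus for some $z$ there is a non-negative matrix $f$ with row sums $d$ and column sums $d-1$ that is supported on $\{(i,j)\mid j\in B_i(z)\}$.

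There is also a non-negative matrix $f'$ with these sums supported on $\{(i,j)\mid j\in J_i\}$. This follows from Hall's theorem and admissibility, as $ds\leq(d-1)(s+1)$ for $s\leq d-1$.

Let $\xi_{ij}\in\{0,-1\}$ and $\zeta_j$ be the $\Z$-components of $x^i_j$ and $z_j$. Every $j\in B_i(z)$ maximises $\xi_{ij}-\zeta_j$. Since $f$ and $f'$ have the same row and column sums, we get $\sum f_{ij}\xi_{ij}\geq\sum f'_{ij}\xi_{ij}=0$. Hence $f_{ij}=0$ for $j\notin J_i$. No entry of $f$ exceeds $d-1$, so every row has at least two positive entries. Therefore $|B_i(z)\cap J_i|\geq2$, and adding $z$ to $P$ gives the required extension.
\end{proof}

\section{Enlargements in the Plane}\label{sec:plane}

Let $d=3$ and $\simp=\simp^2$. We view $M$ as a mixed subdivision $S$ of the triangle $n\simp$, with coordinates $b_1,b_2,b_3$. Throughout this section $\{j,k,l\}=[3]$.

A cell is \emph{$l$-flat} if $b_l$ is constant on it. Any other cell has a \emph{top} and a \emph{bottom} face with respect to $b_l$. An \emph{$l$-path} is a sequence of cells, alternately $l$-flat and not, which enters cells of the second kind through their top and leaves them through their bottom. Every $l$-path can be prolonged upwards to the corner $ne_l$ and downwards to the side $b_l=0$. Indeed, from a flat edge one continues with the adjacent polygon, and from a $0$-cell with an ascending or descending edge. We draw paths in the $1$-skeleton of the barycentric subdivision of $S$.

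\begin{lemma}\label{lem:cut}
Let $C$ be a cell of $S$, and for each $l$ choose an $l$-path from $C$ down to the side $b_l=0$. Then $M$ has an extension whose cells include $C+\simp$ and all $D+\simp_{jk}$ with $D\neq C$ on the $l$-path.
\end{lemma}
\begin{proof}
Let $m_l=\min_Cb_l$. Edges along which $b_l$ decreases have direction $e_j-e_l$ or $e_k-e_l$. Hence the cells after $C$ on the $l$-path lie in
\[Q_l=\{b_l\leq m_l,\ b_j\geq m_j,\ b_k\geq m_k\}.\]
Two of these sets meet in a single point, and $C$ is the only cell common to two paths. Continue the $l$-path to infinity inside $Q_l$. The plane is then cut into three regions. Give the label $j$ to the region between the $k$-path and the $l$-path. Seen from the $l$-path, it lies in direction $e_j-e_k$.

Consider the following polygons, with their decompositions as Minkowski sums:
\begin{itemize}
\item $C+\simp$;
\item $D+\simp_{jk}$, for each cell $D\neq C$ on the $l$-path that is not $l$-flat;
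\item $D+e_j$, for each polygon $D$ that is on no path and lies in region $j$.
\end{itemize}
We check that their edges match in pairs from opposite sides, except on the boundary of $(n+1)\simp$.

A flat cell $F$ on the $l$-path gives the edge $F+\simp_{jk}$ between two consecutive polygons along that path. An edge $F$ on no path, lying in region $j$, appears as $F+e_j$ in the new versions of both polygons containing it. A non-flat edge $F\neq C$ on the $l$-path becomes a parallelogram with sides $F+e_j$ and $F+e_k$. These match the translates of the polygons containing $F$, which are on no path and lie in the regions $j$ and $k$. Finally, if $C$ is an $l$-flat edge, then the side $C+e_l$ of $C+\simp$ matches the translate of the polygon above $C$.

Let $\simp$ have area $1$. The $l$-path adds area $2m_l$, and replacing $C$ by $C+\simp$ adds $2(n-m_1-m_2-m_3)+1$. The total area is therefore $(n+1)^2$. A family of cells whose interior facets match in this way and whose total volume is correct is a subdivision \cite[Section 4.5]{DRS}. By the Cayley trick we obtain a mixed subdivision of $(n+1)\simp$, and deleting the last summand returns $S$.
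\end{proof}

\begin{proposition}\label{prop:plane}
The class of all tropical oriented matroids of rank $3$ has the apex property and the Levi property.
\end{proposition}
\begin{proof}
The apex property follows from Lemma \ref{lem:cut} and placing.

Let two admissible points be given. From a point with $J=[3]$ draw an ascending $l$-path to the corner $ne_l$ for each $l$. From a point with $J=\{j,k\}$ draw only the $l$-path. We claim that, for some $l\neq l'$, the $l$-path of the first point meets the $l'$-path of the second.

If both points have $J=[3]$, join the three corners to a point outside the triangle. This yields a drawing of $K_{3,3}$, in which two non-adjacent edges must meet. Otherwise we may assume that the first point lies on the side $b_3=0$, so that its path joins this side to $ne_3$. It then meets every path from $ne_1$ to $ne_2$, and every path from another side to the opposite corner. The claim follows.

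Let $C$ be a common cell. Reverse the two paths from $C$, prolong them downwards, choose any path for the third index, and apply Lemma \ref{lem:cut}.
\end{proof}

\section{The Algebraic Representation Theorem}\label{sec:main}

From now on $d\geq4$, unless stated otherwise. We consider three conditions on a position system $X$.
\begin{itemize}
\item $X$ has \emph{meets} if for all $x,y\in X$ and $j\in[d]$ there is an element $x\wedge_jy$ with $(x\wedge_jy)_{kj}=\min(x_{kj},y_{kj})$ for all $k\neq j$.
\item $X$ is \emph{unbounded} if for every finite $F\subseteq X$ and every ordering of $[d]$ there is $c\in X$ with $c<_{jk}x$ for all $x\in F$ whenever $j$ precedes $k$.
\item $X$ is \emph{complete} if for every $r\in[d]$ and every family $(p_k)_{k\neq r}$ of elements there is $z\in X$ with $z\sim_{kr}p_k$ for all $k\neq r$.
\end{itemize}
The apex property will give us the first two conditions, while the group is built from the third.

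\subsection{Completing a position system}

Assume that $X$ is unbounded and has meets. For distinct $u,v\in[d]$, call $c$ a \emph{$(u,v)$-gauge} for $x$ if $u\succeq v\succeq w$ holds in $x-c$ for all $w\notin\{u,v\}$. By unboundedness, any finite set has a common $(u,v)$-gauge.

If $c$ is a $(u,v)$-gauge for $x$, then $x'=x\wedge_vc$ satisfies
\[x'\sim_{uv}c,\qquad x'\sim_{jk}x\ \text{ for } j,k\neq u,\qquad x'\leq_{uw}x\ \text{ for }w\neq u.\]
We call the passage from $x$ to $x'$ a \emph{step $u\leftarrow v$}. Over a group, it overwrites the coordinate $x_u$ by a small constant times $x_v$. Two observations follow from the displayed relations.
\begin{itemize}
\item[(a)] A $(u',v')$-gauge for $x$ remains one for $x'$, provided $u\notin\{u',v'\}$.
\item[(b)] If the step is applied to $x$ and $y$ with the same gauge, then $x'-y'$ arises from $x-y$ by moving $u$ into the class of $v$.
\end{itemize}

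To translate a coordinate, we copy it into a second one and then back. This destroys the second coordinate. We therefore translate each coordinate separately and reassemble the results.

\begin{lemma}\label{lem:move}
Let $F\subseteq X$ be finite and $r\in[d]$. There is a morphism $\varphi\colon F\to X$ such that for every family $(p_k)_{k\neq r}$ in $F$ some $z\in X$ satisfies $z\sim_{kr}\varphi(p_k)$ for all $k\neq r$.
\end{lemma}
\begin{proof}
Let $K=[d]\setminus\{r\}$ and let $k\mapsto k'$ be a cyclic permutation of $K$. Call a pair $(k,l)$ of distinct elements of $K$ \emph{good} if $k'\neq l$. Since $|K|\geq3$, at least one of $(k,l)$ and $(l,k)$ is good.

For $k\in K$ choose a $(k',k)$-gauge for $F$, and let $\alpha_k$ be the corresponding step $k'\leftarrow k$. For a good pair $(k,l)$ we have $k'\notin\{l,l'\}$, so $\alpha_l\alpha_kp$ is defined for $p\in F$ by (a). Let $F^+$ consist of $F$, all $\alpha_kp$, and all these $\alpha_l\alpha_kp$.

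By unboundedness there is $w^k$ with
\[w^k\leq_{kr}y\quad\text{and}\quad y\leq_{k'r}w^k\qquad\text{for all }y\in F^+.\]
Choose a $(k,k')$-gauge for $F^+\cup\{w^k\}$, and let $\beta_k$ be the corresponding step $k\leftarrow k'$. For $p\in F$ and good pairs $(k,l)$ put
\[p^k=\beta_k\alpha_kp,\qquad p^{kl}=\beta_k\beta_l\alpha_l\alpha_kp.\]
The last step in $p^{kl}$ is defined by (a), because $l\notin\{k,k'\}$. We establish three facts.

\smallskip
\emph{(i) $p^{kl}\sim_{kr}p^k$ and $p^{kl}\sim_{lr}p^l$.}
The steps $\alpha_l,\beta_l,\beta_k$ overwrite $l',l,k$, and none of these is $k'$ or $r$. Hence $p^{kl}\sim_{k'r}\alpha_kp\sim_{k'r}p^k$. Both elements are results of $\beta_k$, so also $p^{kl}\sim_{kk'}p^k$. Now (P2) gives the first relation.

For the second, note that $\alpha_kp\sim_{lr}p$. After applying $\alpha_l$ to both sides, the results are tied in $lr$ and in $l'l$, hence in $l'r$. After applying $\beta_l$ they are tied in $l'r$ and in $ll'$, hence in $lr$. The final step $\beta_k$ does not affect this.

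\smallskip
\emph{(ii) For $p,q\in F$, the preorders $p^{kl}-q^{kl}$ and $p-q$ agree on $\{k,l,r\}$.}
Record the preorder $p-q$ by a function $\rho\colon[d]\to\Z$. By (b), the four steps act as the successive assignments
\[\rho(k'):=\rho(k),\qquad\rho(l'):=\rho(l),\qquad\rho(l):=\rho(l'),\qquad\rho(k):=\rho(k').\]
As $k'\notin\{l,l'\}$, the values at $k,l,r$ are the original ones in the end. This includes the case $l'=k$.

\smallskip
\emph{(iii) $p^k\leq_{kr}q^l$ for all $p,q\in F$ and distinct $k,l\in K$.}
We have $p^k\leq_{kk'}w^k$ by the choice of the gauge, and $p^k\sim_{k'r}\alpha_kp\leq_{k'r}w^k$. Therefore $p^k\leq_{kr}w^k\leq_{kr}\alpha_lq\sim_{kr}q^l$.

\smallskip
Given a family $(p_k)_{k\in K}$ in $F$, let $z$ be the meet with respect to $r$ of the elements $(p_k)^k$. By (iii), $z\sim_{kr}(p_k)^k$ for all $k$. Let $\varphi(p)$ be the element obtained in this way from the constant family $p$. Then $\varphi(p)\sim_{kr}p^k$, and so $z\sim_{kr}\varphi(p_k)$ as required.

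By (i) and (P2), $\varphi(p)$ is tied with $p^{kl}$ in each of $kr$, $lr$ and $kl$. By (ii), $\varphi(p)-\varphi(q)$ thus agrees with $p-q$ on $\{k,l,r\}$. Any two indices lie in such a triple, so $\varphi$ is a morphism.
\end{proof}

\begin{corollary}\label{cor:complete}
Every non-empty finite subset of an unbounded position system with meets has a morphism to a complete position system.
\end{corollary}
\begin{proof}
Start with the given set $F_0$. Apply Lemma \ref{lem:move} to $F_t$, and let $F_{t+1}$ consist of $\varphi(F_t)$ and the finitely many elements $z$. Let $r$ run through $[d]$ periodically. The direct limit of the morphisms $F_0\to F_1\to\cdots$ is a position system. Any finite family in it comes from $F_t$ for all large $t$, so the limit is complete.
\end{proof}

\subsection{Construction of the group}

\begin{proposition}\label{prop:group}
For every complete position system $X$ there are an ordered group $G$ and a morphism from $X$ onto $\{x\in G^d\mid x_d=1\}$.
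\end{proposition}
\begin{proof}
For distinct $j,k,l$ define a product $L_{jk}\times L_{kl}\to L_{jl}$ by $x_{jk}\cdot x_{kl}=x_{jl}$. It is well defined and weakly increasing in both arguments by (P2), and it is defined everywhere by completeness with $r=k$.

Let $j,k,l,m$ be distinct and let $a\in L_{jk}$, $b\in L_{kl}$, $c\in L_{lm}$. Choose $y$ with $y_{jk}=a$ and $y_{kl}=b$. Completeness with $r=l$ gives $x$ with $x_{jl}=y_{jl}$, $x_{kl}=b$ and $x_{lm}=c$. Then $x_{jk}=a$ by (P2), and so
\begin{equation}\label{eq:assoc}
(a\cdot b)\cdot c=x_{jm}=a\cdot(b\cdot c).
\end{equation}

Fix $o\in X$ and consider the maps
\[L_{jk}\to L_{jl},\quad a\mapsto a\cdot o_{kl},\qquad\qquad L_{jk}\to L_{lk},\quad a\mapsto o_{lj}\cdot a.\]
They are order isomorphisms, whose inverses are the maps of the same kind in the opposite direction. For instance, if $x_{jk}=a$ and $x\sim_{kl}o$, then $(a\cdot o_{kl})\cdot o_{lk}=x_{jl}\cdot x_{lk}=a$.

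Attach $L_{jk}$ to the vertex $e_j-e_k$ of the polytope $\simp^{d-1}-\simp^{d-1}$. Its proper faces are the products of simplices $\simp_I-\simp_J$, for disjoint non-empty $I,J\subseteq[d]$. The above maps correspond to its edges. The $2$-faces are of three kinds, and by \eqref{eq:assoc} the maps commute around each of them:
\[(a\cdot o_{kl})\cdot o_{lm}=a\cdot o_{km},\qquad
o_{ml}\cdot(o_{lj}\cdot a)=o_{mj}\cdot a,\]
\[(o_{mj}\cdot a)\cdot o_{kl}=o_{mj}\cdot(a\cdot o_{kl}).\]
The polytope has dimension $d-1\geq3$, so its $2$-skeleton is simply connected. The maps therefore identify all $L_{jk}$ consistently with one ordered set $G$. All $o_{jk}$ become one element $1$.

Each triple of distinct indices now gives an operation $*_{jkl}$ on $G$ with neutral element $1$, and \eqref{eq:assoc} reads
\[(a*_{jkl}b)*_{jlm}c=a*_{jkm}(b*_{klm}c).\]
Setting $a$, $b$ or $c$ equal to $1$ gives $*_{jlm}=*_{klm}$, $*_{jlm}=*_{jkm}$ and $*_{jkl}=*_{jkm}$. So the operation does not change when one entry of the triple is replaced by an unused index. As $d\geq4$, all the operations coincide, and the common operation is associative. Given $a$, completeness provides $x$ with $x_{12}=a$ and $x_{13}=1$, and then $x_{23}$ is a right inverse of $a$. Hence $G$ is a group. It is ordered because the product is increasing.

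Map $x$ to $(x_1,\dots,x_d)$, where $x_j=x_{jd}$ for $j<d$ and $x_d=1$. The relations $x_{jk}x_{kl}=x_{jl}$ give $x_{jk}=x_jx_k^{-1}$ for all $j\neq k$, so this is a morphism. It is onto by completeness with $r=d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The case $d=3$ is Proposition \ref{prop:plane}. For $d\geq4$, Proposition \ref{prop:closed} shows that (1) implies (2) and (3).

For the converse implications we build a sequence of extensions $M=M_0,M_1,\dots$ inside the given class. Each $M_t$ gives rise to finitely many tasks, and we carry out all of them in turn. The union $X$ of the ground sets is a position system by Lemma \ref{lem:pos}.

\medskip
\emph{(2) implies (1).} There are three kinds of tasks.
\begin{itemize}
\item For each vertex $A$ of $M$, add an element $z_A$ with apex at a type that restricts to $A$.
\item For each $t$ and each direction, add an element at infinity at some time after $t$. This makes $X$ unbounded.
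\item For elements $x,y$ and $j\in[d]$, let $I$ and $I'$ be the sets of all $k$ with $k\preceq j$, respectively $k\succeq j$, in $x-y$. Add an element $z$ with apex at a type $A$ with $A_x=I$ and $A_y=I'$.
\end{itemize}
The last type exists. Indeed, the deletion to $\{x,y\}$ is realisable over $\R$, and after normalising to $x_j=y_j=0$ the coordinatewise minimum of $x$ and $y$ has type $(I,I')$. By Lemma \ref{lem:pos}(1), $z\sim_{kj}x$ for $k\in I\setminus\{j\}$ and $z\sim_{kj}y$ for $k\in I'\setminus\{j\}$. Thus $X$ has meets.

By Corollary \ref{cor:complete} and Proposition \ref{prop:group}, there is a morphism $\psi$ from the finite set consisting of $E$ and all $z_A$ to some $G^d$. For each vertex $A$ of $M$, Lemma \ref{lem:pos}(2) gives
\[A_p=\tp(z_A-p)=\tp(\psi(z_A)-\psi(p))\qquad\text{for all }p\in E.\]
So $A$ is a type of $M(\psi(E))$, and $M=M(\psi(E))$ by Lemma \ref{lem:vertices}.

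\medskip
\emph{(3) implies (1).} Given $r$ and elements $(p_k)_{k\neq r}$, choose for each $k$ the point $(\{k,r\},A^k)$ with $A^k_{p_k}=\{k,r\}$. These points are admissible, and the task is to add an element $z$ through them. By Lemma \ref{lem:pos}(1), $z\sim_{kr}p_k$. Hence $X$ is complete.

Let $\psi$ be the morphism of Proposition \ref{prop:group}. As it is onto, every vertex of $M(\psi(E))$ is of the form $(\tp(z-p))_{p\in E}$ for some $z\in X$. By Lemma \ref{lem:pos}(2) this is the restriction to $E$ of the apex of $z$, and so a type of $M$. Lemma \ref{lem:vertices} again gives $M=M(\psi(E))$.\qed

\section{Realisability over the Reals}\label{sec:real}

In this section the rank is arbitrary. We use Maxwell's classical method of lifting a subdivision by prescribing the bends along its interior facets.

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $M$ be realisable over $\R$. The realisations are described by homogeneous linear conditions with integer coefficients, so we may take integral apices. Choose $N$ with $p_j-p_k\leq N$ for all of them and all $j,k$, and add every integer vector with this property and with $p_d=0$ as an apex.

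Let $x$ be a point with $x_d=0$ whose type is a vertex of the enlarged arrangement. Since the graph of this type is connected, $x$ is integral. Moreover, each $k$ lies in some $A_p(x)$, so $x_j-x_k\leq p_j-p_k\leq N$ for all $j$. Thus $x$ is an apex.

Conversely, assume that every vertex of $M$ is an apex. Realisability is preserved by deletion, so by \cite{DS} it suffices to show that the subdivision of $\simp^{n-1}\times\simp^{d-1}$ given by $M$ is regular.

For a set $K\subseteq E\sqcup[d]$, let $t_K$ be the sum of the coordinates in $K\cap[d]$ minus the sum of those in $K\cap E$. The graph of an interior facet has two components $K,K'$, and $t_K=-t_{K'}$ vanishes on the facet. If the facet separates the maximal cells $C$ and $C'$, let $\delta(C,C')$ be that one of $\pm t_K$ which is non-negative on $C'$.

Let $F$ be an interior cell of codimension $2$. Its graph has three components, each containing an edge. Their functionals satisfy $t_1+t_2+t_3=0$ and serve as coordinates on a plane transversal to $F$. A vertex $(p,j)$, with $p$ in component $c$ and $j$ in component $a$, projects to $e_a-e_c$. The maximal cells containing $F$ therefore project to pointed cones that tile the plane and have angles of $60^\circ$ or $120^\circ$.

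Each of these cells is an apex, so it contains all vertices $(p,j)$ for some $p$. Its cone then contains one of the three cones
\[\operatorname{cone}(e_a-e_c,\ e_b-e_c),\qquad\{a,b,c\}=[3].\]
Hence there are at most three cells around $F$. So there are exactly three, each with angle $120^\circ$. The walls between them lie on the lines $t_1=0$, $t_2=0$ and $t_3=0$, and they are permuted by the cyclic shift of the coordinates. It follows that the sum of $\delta$ around $F$ is $\pm(t_1+t_2+t_3)=0$.

The interior of the product remains simply connected when the cells of codimension at least $3$ are removed. Thus $\delta$ sums to zero along every closed walk of adjacent maximal cells, and there are linear functionals $\ell_C$ with $\ell_{C'}-\ell_C=\delta(C,C')$. They glue to a continuous function that is strictly convex across every interior facet. This function is convex, and its domains of linearity are the maximal cells.
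\end{proof}

\section{Examples and Consequences}\label{sec:cons}

We first show that the class in Theorem \ref{thm:main} lies strictly between the realisable tropical oriented matroids and all of them. The two examples are the closure figures of Thomsen and Reidemeister from web geometry.

\begin{example}
Let $g,h$ be non-commuting elements of an ordered group, for instance a free group. To a pair $(u,v)$ assign the apex $(uv,v,1,\dots,1)$, whose positions in $12$, $23$ and $13$ are $u$, $v$ and $uv$. Take the six pairs
\[(g,h),\ (h,1),\ (1,g)\qquad\text{and}\qquad(h,g),\ (g,1),\ (1,h).\]
The two triples have the same $12$-positions and the same $23$-positions. In a real realisation their $13$-positions would therefore have the same sum. But two of the $13$-positions agree, while $gh\neq hg$. So for every $d\geq 3$ this tropical oriented matroid is not realisable over $\R$.
\end{example}

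\begin{example}\label{ex:cube}
Let $E=\{0,1\}^3$. Order its elements $abc$ by $a+4c$ in $\leq_{12}$, by $2b-4c$ in $\leq_{23}$, and by $-a-2b$ in $\leq_{31}$. Ties occur exactly along the edges of the cube. Break each of them by making the element with even digit sum the smaller one.

The three functions sum to zero and together separate the elements, so no pair is ordered in the same way three times. By a theorem of Ardila and Ceballos \cite{AC}, any three linear orders with this property come from a fine mixed subdivision of $n\simp^2$. Suppose that such a subdivision of $8\simp^2$ were realisable over an ordered group, with positions $u$, $v$ and $t=uv$ in $12$, $23$ and $13$. Put
\begin{align*}
T_c&=t_{00c}\,t_{10c}^{-1}\,t_{11c}\,t_{01c}^{-1}\\
&=u_{00c}\,(v_{00c}v_{10c}^{-1})\,(u_{10c}^{-1}u_{11c})\,(v_{11c}v_{01c}^{-1})\,u_{01c}^{-1}.
\end{align*}
For $c=0$ the three brackets are less than $1$ and $u_{000}<u_{010}$, so $T_0<1$. In the same way $T_1>1$. However, by the ties broken in $\leq_{31}$, each of the four factors in the first line is larger for $c=0$ than for $c=1$. This is a contradiction.
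\end{example}

\begin{corollary}
In every rank $d\geq4$ there is a tropical oriented matroid with an admissible list of points through which no extension passes. There is also one with a type at which no extension has its apex.
\end{corollary}
\begin{proof}
By placing the missing vertices, extend Example \ref{ex:cube} to a triangulation of $\simp^7\times\simp^{d-1}$. It is realisable over no ordered group. By Theorem \ref{thm:main}, the class of all tropical oriented matroids of rank $d$ has neither of the two properties. Extensions at infinity always exist, so it is the prescription of an apex that fails.
\end{proof}

This behaviour is typical. Santos \cite{S1} showed that regular triangulations are a vanishing fraction of all triangulations, and the same remains true for our larger class.

\begin{corollary}
Fix $d\geq4$. The number of tropical oriented matroids on $n$ elements that satisfy the conditions of Theorem \ref{thm:main} is $2^{O(n^{\lceil d/2\rceil}\log n)}$, whereas $\simp^{n-1}\times\simp^{d-1}$ has $2^{\Omega(n^{d-1})}$ triangulations.
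\end{corollary}
\begin{proof}
To test whether a connected type belongs to $M(P)$, solve the equations $x_jx_k^{-1}=p_jp_k^{-1}$ along a spanning tree of its graph and compute the type of $x$. This only compares products of at most $d$ elements of the form $p_jp_k^{-1}$ with $1$. The set of these elements contains $1$ and is closed under inversion. So $M(P)$ is determined by the total preorder on the $N=(nd^2)^{\lceil d/2\rceil}$ products of length $\lceil d/2\rceil$. There are at most $N^N$ such preorders.

For the lower bound we use the familiar device of independent flips. Let $m$ be maximal with $d(2m+1)\leq n$. Take elements $p=(j,a)$ with $j\in\Z/d$ and integers $|a|\leq m$, and keep only the vertices $(p,j)$ and $(p,j+1)$. Consider the regular subdivision of this configuration that is dual to the walls $x_j-x_{j+1}=a$.

Its maximal cells are simplices, except at the $\Omega(m^{d-1})$ points where $d$ walls meet. The graph of such a cell has exactly one cycle, so the cell has two triangulations. The cycle determines the point and thus lies in no other maximal cell. Hence the choices are independent. Each resulting triangulation extends to the product by placing.
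\end{proof}

Regularity can be tested by linear programming. For the conditions of Theorem \ref{thm:main} the situation is entirely different. The reduction below is of von Staudt type, like the one used for matroids over division rings in \cite{KPY}.

\begin{corollary}
For every fixed $d\geq4$ it is undecidable whether a given tropical oriented matroid of rank $d$ satisfies the conditions of Theorem \ref{thm:main}.
\end{corollary}
\begin{proof}
By Bludov and Glass \cite{BG} there is a finitely presented group $\Gamma$ that has a two-sided total order and an unsolvable word problem. Given a word $w$, introduce auxiliary generators to obtain a finite presentation in which $1$ and $w$ are generators and all relations have the form $ab=c$. Include the relations $a1=a$ and $1a=a$ for all generators $a$. Let $E$ be the set of relations, written as triples $(a,b,c)$.

List the finitely many tropical oriented matroids of rank $d$ on $E$ with the following properties: triples with the same first, second or third entry are tied in $12$, $23$ or $13$, respectively, and $(w,1,w)\not\sim_{12}(1,1,1)$. We claim that $w\neq1$ in $\Gamma$ if and only if one of them is realisable over an ordered group. This proves the corollary.

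If $w\neq1$, assign to $(a,b,c)$ the apex $(c,b,1,\dots,1)\in\Gamma^d$. Conversely, a realisation over $G$ yields maps $u,v,t$ from the generators to $G$ with $u(a)v(b)=t(c)$ for all relations and $u(w)\neq u(1)$. The relations $a1=a$ and $1b=b$ give $u(a)=t(a)v(1)^{-1}$ and $v(b)=u(1)^{-1}t(b)$. Hence $t(c)=t(a)t(1)^{-1}t(b)$ for every relation. So $a\mapsto t(a)t(1)^{-1}$ defines a homomorphism $\Gamma\to G$, and it sends $w$ to $u(w)u(1)^{-1}\neq1$.
\end{proof}

Finally, we return to the continuous picture. Call a set $X$, with tropical oriented matroids on its finite subsets that are compatible with deletion, a \emph{continuous tropical geometry} if its position system is complete and $L_{12}$ is order isomorphic to $\R$. This describes a family of pseudohyperplanes whose walls can be moved independently through a continuum of positions.

\begin{corollary}
In a continuous tropical geometry of rank $d\geq4$, every finite subset is realisable over $\R$.
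\end{corollary}
\begin{proof}
As in the proof that (3) implies (1), every finite subset is realisable over the group $G$ of Proposition \ref{prop:group}. As an ordered set $G$ is $L_{12}$. It is therefore Dedekind complete and hence Archimedean. By H\"older's theorem it embeds into $(\R,+)$.
\end{proof}

\end{document}
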